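# A short proof of the Kirsten–Lee curvature formulas for the BFK gluing constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirsten and Lee expressed the local terms in the Burghelea–Friedlander–Kappeler gluing formula on a 3-manifold in terms of curvature. They did the same for the first three heat densities of the associated Dirichlet-to-Neumann operator $R(\lambda)$. We give a short proof of both results, pointwise and for arbitrary vector bundles, in which only principal symbols are computed. The key fact is that $R(\lambda)^2/4$ differs from $\Delta_N+\lambda$, where $\Delta_N$ is the Laplacian of the cutting hypersurface, by an operator of order zero. The proof works in every dimension.

## 1. Introduction

### Setting

Let $M$ be a compact Riemannian manifold of dimension $n+1\ge3$. Let $N$ be a closed two-sided hypersurface in its interior, not necessarily separating, and let $u$ be the signed distance near $N$. Let
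$$\Delta=-(\operatorname{Tr}\nabla^2+E)$$
be a symmetric non-negative Laplacian on a Hermitian bundle of rank $r$, with the Dirichlet condition on $\partial M$. Write $\Delta_D$ for the same operator with the Dirichlet condition on $N$ as well.

Let $\lambda\ge0$ be such that $\Delta_D+\lambda$ is invertible, which is automatic for $\lambda>0$. For a smooth section $f$ over $N$, let $\psi$ solve $(\Delta+\lambda)\psi=0$ off $N$, with $\psi=f$ on both sides of $N$ and $\psi=0$ on $\partial M$. Put
$$R(\lambda)f=\nabla_u\psi|_{u=0^-}-\nabla_u\psi|_{u=0^+}.$$
This is a classical pseudodifferential operator of order one in each of two calculi [BFK]:

- the *ordinary calculus*, in which $\lambda$ is fixed;
- the *parameter calculus*, in which $\lambda\ge1$ is a variable of degree two.

We recall the definition of the densities to be computed. Let $T$ have symbol $\theta_0+\theta_1+\cdots$, listed by decreasing degree, with $\theta_0$ scalar and positive. The formal inverse of $\mu-T$ has symbol $\rho_0+\rho_1+\cdots$, where
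$$\rho_0=(\mu-\theta_0)^{-1},\qquad 
\rho_j=\rho_0\sum_{\substack{|\alpha|+l+k=j\\ k<j}}\frac1{\alpha!}\,\partial_\xi^\alpha\theta_l\,(-i\partial_x)^\alpha\rho_k. \tag{1}$$
For $F$ holomorphic near $(0,\infty)$ and $x\in N$, put
$$I_j(F,T)(x)=(2\pi)^{-n}\int_{T_x^*N}\operatorname*{Res}_{\mu=\theta_0}\big(F(\mu)\operatorname{tr}\rho_j\big)\,d\xi ,$$
where $d\xi$ is the Riemannian measure. In the parameter calculus define
$$J_j(s)=I_j(\mu^{-s},R)\big|_{\lambda=1},\qquad q_j=\tfrac12J_j(0),\qquad \pi_j=-J_j'(0),$$
using analytic continuation from large $s$. In the ordinary calculus define
$$v_j=I_j(e^{-\mu},R(\lambda)).$$

For $j\le n$, the integral $\int_Nv_j$ is the coefficient of $t^{j-n}$ in the small-time expansion of $\operatorname{Tr}e^{-tR(\lambda)}$. The other densities enter the gluing theorem of [BFK]. It states that there is a polynomial $P$ with
$$\ln\operatorname{Det}(\Delta+\lambda)-\ln\operatorname{Det}(\Delta_D+\lambda)=P(\lambda)+\ln\operatorname{Det}R(\lambda), \tag{2}$$
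and that, as $\lambda\to\infty$,
$$\ln\operatorname{Det}R(\lambda)\sim\sum_{j\ge0}\lambda^{(n-j)/2}\int_N(\pi_j+q_j\ln\lambda). \tag{3}$$

### The known result

Let $\tau_M$ and $\tau_N$ be the scalar curvatures. For $n=2$, let $\kappa_1,\kappa_2$ be the principal curvatures of $N$, and put $H_1=(\kappa_1+\kappa_2)/2$ and $H_2=\kappa_1\kappa_2$. The following statement contains both main theorems of [KL].

**Theorem 1 (Kirsten–Lee).** *Let $n=2$. At every point of $N$,*
$$q_2=\frac{\operatorname{tr}E}{8\pi}+r\left(\frac{\tau_M}{64\pi}+\frac{\tau_N}{192\pi}-\frac{H_1^2-H_2}{64\pi}\right),$$
$$\pi_2=2q_2\ln2-r\left(\frac{\tau_M-\tau_N}{64\pi}+\frac{3H_1^2-5H_2}{128\pi}\right),$$
$$v_0=\frac r{8\pi},\qquad v_1=0,\qquad v_2=2q_2-\frac{r\lambda}{4\pi}.$$
*Moreover,*
$$P(\lambda)=\frac{r\operatorname{vol}(N)\ln2}{4\pi}\,\lambda-\int_N\pi_2 .$$

Product collars had been treated in [Le, PW], and warped products in [KL1].

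The proof in [KL] follows the method of Polterovich and Sher [PS]. It finds three terms of the symbol of each one-sided Dirichlet-to-Neumann map and inserts them in (1). It then splits $\rho_2$ into eleven pieces, expands each in normal coordinates, and integrates. The last stage is done once for $J_2$ and again for $v_2$.

I know of no other proof of Theorem 1. The later paper [KL2], on the one-sided problem for forms, obtains the integrated zeta value at zero by scaling, but still uses resolvent symbols for the gluing constant. Wang and Yun [WY] compute other invariants of the one-sided operator using invariant theory and model geometries.

### What is new

We show that
$$\tfrac14R^2=\Delta_N+\lambda+B,\qquad B\text{ of order }0,$$
and read off the principal symbol of $B$. Since $B$ is two orders below $\Delta_N+\lambda$, it affects $J_2$ and $v_2$ only through an average of this symbol. Both computations in [KL] thus reduce to one average of a four-term expression. We need no lower-order symbol of $R$, no expansion of the metric or connection in normal coordinates, no invariant theory and no model geometries.

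The argument also removes the restriction on the dimension. Let $A$ be the shape operator of $N$, let $a=\operatorname{tr}A$ and $|A|^2=\operatorname{tr}A^2$, and put
$$\Phi(d)=\operatorname{tr}E+r\left[\frac{\tau_N}6+\frac{d-1}{4d}(\tau_M-\tau_N)+\frac{d-3}{4(d+2)}\Big(|A|^2-\frac{a^2}d\Big)\right].$$

**Theorem 2.** *For every $n\ge2$, at every point of $N$, we have $J_1=v_1=0$ and*
$$J_0(s)=\frac{2^{-s}\,\Gamma(\frac{s-n}2)}{(4\pi)^{n/2}\,\Gamma(\frac s2)}\,r,\qquad 
J_2(s)=\frac{2^{-s}\,\Gamma(\frac{s+2-n}2)}{(4\pi)^{n/2}\,\Gamma(\frac s2)}\,\Phi(s+2),$$
$$v_0=\frac{\Gamma(\frac{n+1}2)}{(4\pi)^{n/2}\sqrt\pi}\,r,\qquad 
v_2=\frac{\Gamma(\frac{n-1}2)}{(4\pi)^{n/2}\sqrt\pi}\,\big(\Phi(n)-r\lambda\big).$$

No result of [KL] is used. Apart from standard elliptic theory and pseudodifferential calculus [Sh], the only analytic input to Theorem 2 is the textbook heat expansion on a closed manifold [Gi, Chapter 1 and Theorem 4.1.6]. For the operator $\Delta_N=-(\operatorname{Tr}_N\nabla^2+E)$ on $N$, it gives
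$$I_j(e^{-t\mu},\Delta_N)=(4\pi)^{-n/2}\,t^{(j-n)/2}e_j,\qquad e_0=r,\quad e_1=0,\quad e_2=\operatorname{tr}E+\frac{r\tau_N}6. \tag{4}$$
Formulas (2) and (3) are used only to pass from the densities to $P$.

## 2. The Riccati equation

We treat the two calculi together. In the ordinary calculus we replace $E$ by $E-\lambda$, and so assume $\lambda=0$. Write $\Psi^k$ for the classical operators of order $k$ on $N$, and $\equiv$ for equality modulo $\Psi^{-\infty}$.

On a collar $|u|\le2\epsilon$ the metric is $du^2+h_u$. Identify the fibres along normal geodesics by parallel transport. Primes on collar quantities denote $\partial_u$. Put
$$A=\tfrac12h^{-1}h',\qquad a=\operatorname{tr}A,\qquad \ell=|\xi|^2_{h_u}+\lambda,\qquad w=\sqrt\ell .$$
Thus $A$ is the shape operator of the level sets. Its sign convention does not affect $\Phi$. On the collar,
$$\Delta+\lambda=-\partial_u^2-a\,\partial_u+L(u),$$
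where $L(u)\in\Psi^2$ has principal symbol $\ell$ and $L(0)=\Delta_N+\lambda$.

The next lemma is the usual factorization, as in Lee and Uhlmann [LU]. A Riccati equation is also the starting point of [KL]. We include a proof that covers bundles and the parameter.

**Lemma 3.** *There are smooth families $Q_\pm(u)\in\Psi^1$, with principal symbols $\pm w$, both satisfying*
$$Q'+Q^2+aQ\equiv L, \tag{5}$$
*and $R\equiv Q_+(0)-Q_-(0)$.*

*Proof.* Start with any family with principal symbol $\pm w$. Suppose that the error $Q'+Q^2+aQ-L$ has order $k\le1$ and principal symbol $e$. Subtracting from $Q$ an operator of order $k-1$ with principal symbol $\pm e/(2w)$ lowers the order of the error. Iteration and asymptotic summation give $Q_\pm$.

Let $\psi$ be the solution with boundary value $f$. On $-\epsilon\le u\le0$ put $\eta=\psi'-Q_+\psi$. From $\psi''+a\psi'=L\psi$ and (5) we get the parabolic equation
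$$\eta'+(Q_++a)\eta=K\psi,\qquad K(u)\in\Psi^{-\infty}.$$
We use the Sobolev norms $\|\eta\|_k=\|(1+\lambda+\nabla^*\nabla)^{k/2}\eta\|_{L^2(N)}$. Constants below may depend on $k$, but not on $\lambda$ or $u$. Gårding's inequality gives
$$\operatorname{Re}((Q_++a)\eta,\eta)_k\ge(c\sqrt\lambda-C)\|\eta\|_k^2,\qquad c>0.$$
By Grönwall's inequality,
$$\|\eta(0)\|_k\le C\Big(e^{-c\epsilon\sqrt\lambda}\|\eta(-\epsilon)\|_k+\int_{-\epsilon}^0\|K\psi\|_k\,du\Big)\le C\|\psi\|_{L^2(M)}.$$
For the last step, interior elliptic regularity bounds $\|\eta(-\epsilon)\|_k$ by a polynomial in $\lambda$ times $\|\psi\|_{L^2(M)}$.

If $\tilde f=\chi(u)f$ is a cut-off extension of $f$, then $\psi=\tilde f-(\Delta_D+\lambda)^{-1}(\Delta+\lambda)\tilde f$. Hence $\|\psi\|_{L^2(M)}\le C\|f\|_2$.

The same argument applies to $\psi'-Q_-\psi$, with $u$ decreasing from $\epsilon$ to $0$. Therefore
$$\|(R-Q_+(0)+Q_-(0))f\|_k\le C\|f\|_2\qquad\text{for every }k,$$
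uniformly in $\lambda$. A classical operator with this property has all its homogeneous symbols equal to zero. ∎

## 3. The square of $R$

Instead of solving (5) term by term, we add and subtract its two instances. This is an operator version of the even–odd splitting of the scalar Riccati equation in WKB theory (see [KT, Chapter 2]). Comparing the square of a Dirichlet-to-Neumann map with the boundary Laplacian goes back to Hörmander (see [GKLP]). For the two-sided operator $R$, the difference has no term of order one.

**Proposition 4.** *We have $\frac14R^2=\Delta_N+\lambda+B$, where $B\in\Psi^0$ has the scalar principal symbol*
$$b=\left(\frac{a'}2+\frac{a^2}4+\frac{\ell''}{4\ell}-\frac{5\,\ell'^2}{16\,\ell^2}\right)\bigg|_{u=0}. \tag{6}$$

*Proof.* Write $Q_\pm=S\pm W$. Then $W\in\Psi^1$ has principal symbol $w$, and $R\equiv2W(0)$. The principal symbols of $Q_\pm$ cancel in the sum, so $S\in\Psi^0$. The half-sum and half-difference of the two equations (5) are
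$$W^2\equiv L-(S'+S^2+aS),\qquad W'+SW+WS+aW\equiv0 .$$

Let $\sigma$ be the principal symbol of $S$. The second relation gives $w'+2\sigma w+aw=0$, so
$$\sigma=-\frac a2-\frac{\ell'}{4\ell}.$$
The first relation shows that $B$ has order zero, with principal symbol
$$-\sigma'-\sigma(\sigma+a)=\frac{a'}2+\Big(\frac{\ell'}{4\ell}\Big)'+\frac{a^2}4-\Big(\frac{\ell'}{4\ell}\Big)^2 .$$
This is (6). ∎

## 4. Proof of Theorem 2

Put $z=\mu^2/4$. Each of the functions $\mu^{-s}$ and $e^{-\mu}$ has the form
$$F(z)=\int_0^\infty e^{-tz}\varphi(t)\,dt,$$
by Euler's integral and the subordination formula respectively. The table lists $\varphi$ and the numbers
$$m_j=\int_0^\infty t^{(j-n)/2}e^{-t\lambda}\varphi(t)\,dt\qquad(j=0,1,2).$$
It also defines a number $d$, used in Step 3. We take $s>n$ real, which suffices by analytic continuation.

| density | $\lambda$ | $F(z)$ | $\varphi(t)$ | $m_j$ | $d$ |
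|---|---|---|---|---|---|
| $J_j(s)$ | $1$ | $(4z)^{-s/2}$ | $2^{-s}t^{s/2-1}/\Gamma(\frac s2)$ | $2^{-s}\,\Gamma(\frac{s+j-n}2)/\Gamma(\frac s2)$ | $s+2$ |
| $v_j$ | $0$ | $e^{-2\sqrt z}$ | $t^{-3/2}e^{-1/t}/\sqrt\pi$ | $\Gamma(\frac{n+1-j}2)/\sqrt\pi$ | $n$ |

**Step 1: passing to the square.** The identity
$$(\mu-R)^{-1}+(\mu+R)^{-1}=\tfrac\mu2\,\big(z-\tfrac14R^2\big)^{-1}$$
holds in the algebra of formal symbols, hence in each degree. The terms of $(\mu+R)^{-1}$ have no pole at $\mu=2w$, and $dz=\frac\mu2\,d\mu$. Taking residues, we see that the density to be computed is $I_j(F,\frac14R^2)$.

**Step 2: removing $B$.** The symbols of $\frac14R^2$ and $\Delta_N+\lambda$ have the same $\theta_0$ and $\theta_1$, and their terms $\theta_2$ differ by $b$. By (1), they have the same $\rho_0$ and $\rho_1$, and their terms $\rho_2$ differ by $b\,(z-\ell)^{-2}$. So for $j\le2$,
$$I_j(F,\tfrac14R^2)=I_j(F,\Delta_N+\lambda)+\delta_{j2}\,r\,(2\pi)^{-n}\int b\,F'(\ell)\,d\xi .$$

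The resolvent symbols of $\Delta_N+\lambda$ are those of $\Delta_N$ evaluated at $z-\lambda$. Integrating (4) against $e^{-t\lambda}\varphi(t)\,dt$ therefore gives
$$I_j(F,\Delta_N+\lambda)=(4\pi)^{-n/2}m_je_j .$$
Fubini's theorem applies because the $\xi$-integrand in (4) is $t^{j/2}e^{-t|\xi|^2}$ times a polynomial in $\sqrt t\,\xi$, and $m_j<\infty$. In the same way, the Gaussian integral gives
$$(2\pi)^{-n}\int F'(\ell)\,d\xi=-(4\pi)^{-n/2}m_2 .$$

Let $\langle\cdot\rangle$ denote the mean for the probability measure proportional to $-F'(\ell)\,d\xi$. The densities for $j=0,1,2$ are then
$$(4\pi)^{-n/2}m_0\,r,\qquad 0,\qquad (4\pi)^{-n/2}m_2\,\big(e_2-r\langle b\rangle\big). \tag{7}$$

**Step 3: the mean of $b$.** In an orthonormal basis of $T_x^*N$, both cases satisfy
$$\Big\langle\frac{\xi_i\xi_j}\ell\Big\rangle=\frac{\delta_{ij}}d,\qquad
\Big\langle\frac{\xi_i\xi_j\xi_k\xi_l}{\ell^2}\Big\rangle=\frac{\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}}{d(d+2)} . \tag{8}$$
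For $v_2$, the measure is radial and $\ell=|\xi|^2$, so these are the moments of the unit sphere in $\mathbb R^n$. For $J_2$, the measure is proportional to $\ell^{-d/2}d\xi$. Then (8) follows by integrating by parts with $\xi_i\ell^{-y/2-1}=-y^{-1}\partial_{\xi_i}\ell^{-y/2}$, for $y=d$ and $y=d+2$.

Since $(h^{-1})'=-2Ah^{-1}$, at $u=0$ we have
$$\ell'=-2A\xi\cdot\xi,\qquad \ell''=(4A^2-2A')\xi\cdot\xi .$$
Hence (6) and (8) give
$$\langle b\rangle=\frac{a'}2+\frac{a^2}4+\frac{2|A|^2-a'}{2d}-\frac{5(a^2+2|A|^2)}{4d(d+2)} . \tag{9}$$

The Gauss equation and the variation formula for mean curvature read
$$\tau_M=\tau_N+2\operatorname{Ric}(\partial_u,\partial_u)-a^2+|A|^2,\qquad \operatorname{Ric}(\partial_u,\partial_u)=-a'-|A|^2 .$$
So $2a'=\tau_N-\tau_M-a^2-|A|^2$, and (9) becomes
$$\langle b\rangle=-\frac{d-1}{4d}(\tau_M-\tau_N)+\frac{d-3}{4d(d+2)}\,a^2-\frac{d-3}{4(d+2)}\,|A|^2 .$$
Thus $e_2-r\langle b\rangle=\Phi(d)$. Insert this in (7). For $v_2$, restoring $E-\lambda$ in place of $E$ produces the term $-r\lambda$. ∎

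## 5. The gluing polynomial and the proof of Theorem 1

Theorem 2 gives the two leading coefficients of $P$ in every odd dimension of $M$.

**Corollary 5.** *If $n=2k$, then up to a polynomial of degree at most $k-2$ (zero if $k=1$),*
$$P(\lambda)=\frac1{(4\pi)^k}\int_N\left[-r\ln2\,\frac{(-\lambda)^k}{k!}+\big(\Phi'(2)-\Phi(2)\ln2\big)\frac{(-\lambda)^{k-1}}{(k-1)!}\right].$$

*Proof.* We compare the two sides of (2) as $\lambda\to\infty$. Put
$$G_p(s)=\lambda^{p-s}\,\Gamma(s-p)/\Gamma(s).$$
The small-time expansion of $\operatorname{Tr}e^{-t\Delta}-\operatorname{Tr}e^{-t\Delta_D}$ has terms $c_pt^{-p}$, with $p\in\frac12\mathbb Z$ and $p\le k+\frac12$. By the Mellin transform, each contributes $-c_pG_p'(0)$ to the left side of (2). Together with (3), this shows that $\deg P\le k$.

Let $j\in\{0,2\}$ and $p=k-j/2$. By Theorem 2, the $j$-th term of (3) is $-\partial_s|_{s=0}\big(G_p(s/2)Z_j(s)\big)$, where
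$$Z_0(s)=\frac{2^{-s}}{(4\pi)^k}\int_Nr,\qquad Z_2(s)=\frac{2^{-s}}{(4\pi)^k}\int_N\Phi(s+2).$$
The term of degree $p$ in $P$ is therefore
$$\big(\tfrac12Z_j(0)-c_p\big)G_p'(0)+Z_j'(0)\,G_p(0).$$
Here $G_p(0)=(-\lambda)^p/p!$, and $G_p'(0)$ contains the nonzero term $-G_p(0)\ln\lambda$. Since $P$ contains no logarithm, the first summand vanishes. The second is the stated term. ∎

*Proof of Theorem 1.* For $n=2$ we have $a^2=4H_1^2$ and $|A|^2=4H_1^2-2H_2$. Hence
$$\Phi(2)=\operatorname{tr}E+r\Big(\frac{\tau_M}8+\frac{\tau_N}{24}-\frac{H_1^2-H_2}8\Big),\qquad
\Phi'(2)=r\Big(\frac{\tau_M-\tau_N}{16}+\frac{3H_1^2-5H_2}{32}\Big).$$
Theorem 2 gives $J_2(s)=2^{-s}\Phi(s+2)/(4\pi)$, so
$$q_2=\frac{\Phi(2)}{8\pi},\qquad \pi_2=\frac{\Phi(2)\ln2-\Phi'(2)}{4\pi}.$$
It also gives $v_0=r/(8\pi)$, $v_1=0$ and $v_2=(\Phi(2)-r\lambda)/(4\pi)$. These are the stated densities. The formula for $P$ is Corollary 5 with $k=1$. ∎

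**A check.** Take the scalar Laplacian, $\lambda=0$, and the unit sphere in $\mathbb R^{n+1}$. A spherical harmonic of degree $k$ has harmonic extensions of degrees $k$ inside and $1-n-k$ outside, so $R$ multiplies it by $2k+n-1$. Thus $\frac14R^2=\Delta_N+\frac14(n-1)^2$. In (6) we have $a=n$, $a'=-n$, $\ell'/\ell=-2$ and $\ell''/\ell=6$, which gives $b=\frac14(n-1)^2$, as it should.

## References

[BFK] D. Burghelea, L. Friedlander and T. Kappeler, *Mayer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992).

[Gi] P. B. Gilkey, *Invariance Theory, the Heat Equation, and the Atiyah–Singer Index Theorem*, 2nd ed., CRC Press, 1995.

[GKLP] A. Girouard, M. Karpukhin, M. Levitin and I. Polterovich, *The Dirichlet-to-Neumann map, the boundary Laplacian, and Hörmander's rediscovered manuscript*, J. Spectr. Theory 12 (2022), 195–225.

[KL] K. Kirsten and Y. Lee, *The BFK-gluing formula and the curvature tensors on a 2-dimensional compact hypersurface*, J. Spectr. Theory 10 (2020); arXiv:1912.11433.

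[KL1] K. Kirsten and Y. Lee, *The polynomial associated with the BFK-gluing formula of the zeta-determinant on a compact warped product manifold*, J. Geom. Anal. 28 (2018).

[KL2] K. Kirsten and Y. Lee, *The zeta-determinant of the Dirichlet-to-Neumann operator of the Steklov problem on forms*, arXiv:2404.14562.

[KT] T. Kawai and Y. Takei, *Algebraic Analysis of Singular Perturbation Theory*, American Mathematical Society, 2005.

[Le] Y. Lee, *Burghelea–Friedlander–Kappeler's gluing formula for the zeta-determinant and its applications to the adiabatic decompositions of the zeta-determinant and the analytic torsion*, Trans. Amer. Math. Soc. 355 (2003), 4093–4110.

[LU] J. M. Lee and G. Uhlmann, *Determining anisotropic real-analytic conductivities by boundary measurements*, Comm. Pure Appl. Math. 42 (1989), 1097–1112.

[PS] I. Polterovich and D. A. Sher, *Heat invariants of the Steklov problem*, J. Geom. Anal. 25 (2015), 924–950.

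[PW] J. Park and K. Wojciechowski, *Adiabatic decomposition of the zeta-determinant and Dirichlet to Neumann operator*, J. Geom. Phys. 55 (2005), 241–266.

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, Springer, 1987.

[WY] Z. Wang and H. Yun, *Steklov spectral uniqueness of geodesic balls in 3-dimensional space forms via Guillemin–Wodzicki residues*, arXiv:2608.11874.
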